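\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\newcommand{\tB}{\widetilde B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[Carleman approximation on Banach spaces]{Carleman approximation on infinite-dimensional real Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Carleman's approximation theorem to infinite dimensions. Every continuous mapping from a real Hilbert space into a Banach space can be approximated, within any positive continuous error function, by the sum of one everywhere convergent power series. A separable space with the bounded approximation property admits such approximations if and only if it has a separating analytic function. On every separable space with the bounded approximation property, real analytic functions are uniform limits of entire functions. If there is also a separating polynomial, any finite number of derivatives can be approximated at the same time.
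\end{abstract}

\maketitle

\section{Introduction}

Our subject is approximation on a real Banach space by functions whose Taylor series converges at every point. We begin by fixing the terminology.

Throughout, $X$ and $Y$ are real Banach spaces. A \textbf{polynomial} is a finite sum of continuous homogeneous polynomials, and it is real-valued unless a range is specified. The \textbf{complexification} $\tX=X+iX$ carries the norm
$$\|x+iy\|=\sup_\theta\|x\cos\theta-y\sin\theta\|.$$
Linear operators and functionals extend to the complexifications with the same norm, and polynomials extend uniquely to continuous complex polynomials \cite{MST}. We use the same letter for a mapping and for its extension. Open balls of $X$ and $\tX$ are written $B(a,r)$ and $\tB(a,r)$.

A mapping $f:X\to Y$ is \textbf{analytic} if near each point it is the sum of a uniformly convergent power series. Equivalently, $f$ extends holomorphically to some open neighbourhood of $X$ in $\tX$ \cite{BS}. We call $f$ \textbf{entire} if it extends holomorphically to the whole of $\tX$. In that case a single expansion in homogeneous polynomials,
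$$f(x)=\sum_{l=0}^\infty P_l(x),$$
is valid for all $x\in X$. An entire mapping is of \textbf{bounded type} if it is bounded on the bounded subsets of $\tX$. We will often use that a limit of holomorphic mappings, uniform on compact sets, is holomorphic. Background on these notions can be found in \cite{HJ,Muj}.

In 1927 T. Carleman \cite{Car} proved that every continuous function on $\R$ can be approximated by entire functions, with an error that decays at infinity as fast as we wish. S. Scheinberg \cite{Sch} proved the same on $\R^n$, and versions with derivatives were given in \cite{Hoi,FG,Joh}. The usual proof makes successive corrections along an exhaustion of $\C^n$ by compact sets. In infinite dimensions there is no such exhaustion. Balls cannot take its place, since that would produce functions of bounded type, and A. S. Nemirovskii and S. M. Semenov \cite{NS} showed that not even the uniformly continuous functions on the ball of $\ell_2$ are all uniform limits of polynomials. Does Carleman's theorem nevertheless hold on $\ell_2$, and on which other spaces? Let us give the property a name.

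\begin{defi}
A real Banach space $X$ has the \textbf{Carleman property} if for every real Banach space $Y$ and all continuous $f:X\to Y$ and $\ve:X\to(0,\infty)$ there is an entire $g:X\to Y$ such that
$$\|f(x)-g(x)\|<\ve(x)\qquad\text{for all }x\in X.$$
\end{defi}

Earlier work in infinite dimensions deals with analytic approximants. Call $s:X\to\R$ \textbf{separating} if $s(0)=0$ and $s(x)\ge1$ whenever $\|x\|\ge1$. In 1954 J. Kurzweil \cite{Kur} proved that on a separable space with a separating polynomial, continuous mappings are uniform limits of analytic ones. R. Fry \cite{Fry} and, independently, M. Cepedello Boiso and P. H\'ajek \cite{CH} treated uniformly continuous functions on $c_0$. D. Azagra, R. Fry and L. Keener \cite{AFK} obtained control of Lipschitz constants, and recorded the case of continuous functions on $c_0$ as open. Very recently Z. Wang \cite{Wang} studied analytic approximation of Whitney type in the classes $C^0$ and $C^1$. These constructions give mappings that are holomorphic on a neighbourhood of the real space. On the complex side, L. Lempert \cite{Lem1} approximated holomorphic functions on a ball by entire ones in spaces with an unconditional basis. He and I. Patyi \cite{Lem2,Pat} also showed how to dominate a locally bounded function by the norm of an entire mapping. As far as we know, the Carleman property has not been established for any infinite-dimensional space.

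We prove that every Hilbert space, separable or not, has the Carleman property (Theorem~\ref{hilbert}). A separable space with the bounded approximation property has it exactly when it admits a separating analytic function (Theorem~\ref{carleman}). This covers $c_0$, and $\ell_p$ and $L_p[0,1]$ for even $p$. On any separable space with the bounded approximation property, including $\ell_1$ and $C[0,1]$, analytic and entire functions have the same uniform closure (Theorem~\ref{analytic}). Derivatives are treated in Theorem~\ref{derivatives}. The new point in each case is that the approximants are entire, and we claim no priority for the weaker statements about analytic approximants.

A survey of Carleman approximation in finite dimensions is included in \cite{FFW}.

\section{Main results}

We will write the given mapping as a series, and then damp its terms so that the series converges on all of $\tX$. This is possible when the real sets on which the terms are significant can be separated from each complex compact set by polynomials. We say that a sequence $(S_k)$ of subsets of $X$ \textbf{escapes} if there are polynomials $w_k:X\to[0,\infty)$ such that $w_k\ge2$ on $S_k$ and, for each compact $K\subset\tX$,
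$$\sup_K|w_k|\le\tfrac12\qquad\text{for all large }k.$$
In particular, each point lies in only finitely many $S_k$.

\begin{lem}\label{sum}
Suppose that $(S_k)$ escapes and that $\ve_k>0$ is a summable sequence. Let $g_k:X\to Y$ be entire of bounded type, with $\|g_k\|\le\ve_k$ on $X\setminus S_k$ and $\|g_k\|\le\mu_k$ on $X$ for some polynomial $\mu_k\ge1$. Then there is an entire $g$ with $\|g-\sum_kg_k\|\le\sum_k\ve_k$ on $X$.
\end{lem}

\begin{proof}
Put
$$g=\sum_k\bigl(1-\exp(-\mu_kw_k^{N_k})\bigr)g_k.$$
Choose the integer $N_k$ so large that $2^{-N_k}\le\ve_k$ and the $k$th term has norm at most $2^{-k}$ on $\{z\in\tX:\|z\|\le k,\ |w_k(z)|\le\frac12\}$. The series then converges uniformly on compact subsets of $\tX$, so $g$ is entire. At a real point the $k$th term differs from $g_k$ by $\|g_k\|\exp(-\mu_kw_k^{N_k})$. Outside $S_k$ this is at most $\ve_k$. On $S_k$ it is at most $\mu_k\exp(-2^{N_k}\mu_k)\le2^{-N_k}$.
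\end{proof}

Let $\cE(X,Y)$ be the uniform closure on $X$ of the entire mappings of bounded type that are bounded on $X$. It is a module over the algebra $\cE(X,\R)$. By the Weierstrass theorem, a continuous function of finitely many members of $\cE(X,\R)$ is again a member. Convolution with Gaussians shows that $\beta\circ p\in\cE(X,\R)$ for every polynomial $p$ and every compactly supported continuous $\beta:\R\to\R$. Approximating $h_k$ within $\ve2^{-k}$ and using Lemma~\ref{sum} with constant $\mu_k$, we obtain:
\begin{equation}\label{closure}
\begin{gathered}
\text{if $h_k\in\cE(X,Y)$ and the sets $\{h_k\ne0\}$ escape,}\\
\text{then $\textstyle\sum_kh_k$ is a uniform limit of entire mappings.}
\end{gathered}
\end{equation}

The polynomials $w_k$ will be sums of high powers of weighted geometric means. For a homogeneous polynomial $P$ of degree $d\ge1$ write $[P]=|P|^{1/d}$. We also allow the constant $P=1$, with $d=1$. Given $P_1,\dots,P_k$ with degrees $d_1,\dots,d_k$, define on $\tX$
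\begin{equation}\label{mean}
G=\prod_{i=1}^k\bigl(2^i[P_i]\bigr)^{2^{-i}}.
\end{equation}
If $N$ is a multiple of every $2^{k+1}d_i$, then
$$G^{(N)}=\prod_{i=1}^k2^{iN2^{-i}}P_i^{N2^{-i}/d_i}$$
is a polynomial which is nonnegative on $X$ and has modulus $G^N$ on $\tX$. Clearly $G(x)\ge1$ if $[P_i](x)\ge2^{-i}$ for all $i$. On the other hand, $\prod_i(2^iM)^{2^{-i}}\le4M$ for $M\ge1$. Hence
\begin{equation}\label{small}
\begin{gathered}
G(z)\le\tfrac12\quad\text{if $[P_i](z)\le M$ for all $i$}\\
\text{and $[P_i](z)\le(8M)^{-2^i}$ for at least one $i$.}
\end{gathered}
\end{equation}
It is essential that these thresholds do not depend on $k$.

Recall that $X$ is separable and has the \textbf{bounded approximation property} exactly when a sequence of finite rank operators $T_n$ converges pointwise to the identity. On such spaces, escaping can be checked near each real point separately. The local-to-global form of the next lemma, and the final appeal to completeness, have a precedent in the domination theorems of \cite{Lem2,Pat}. Here we need scalar polynomials in place of vector-valued entire mappings.

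\begin{lem}\label{local}
Let $X$ be separable with the bounded approximation property, and let $S_k\subset X$. Suppose that for each $a\in X$ there is $r>0$ such that, for all large $k$, some finite set $\cF$ of polynomials satisfies
$$\max_{p\in\cF}|p|\le\tfrac12\ \text{ on }\tB(a,r),\qquad\max_{p\in\cF}|p|\ge1\ \text{ on }S_k.$$
Then $(S_k)$ escapes.
\end{lem}

\begin{proof}
Take $T_n$ as above, and put $Q_n=I-T_n$ and $E_k=T_1X+\dots+T_kX$. The $Q_n$ are uniformly bounded and tend to zero uniformly on compact subsets of $\tX$. Fix functionals $x_l^*$ with $\|x\|=\sup_l|x_l^*(x)|$ on $X$. By the Lindel\"of property there are pairs $(a_j,r_j)$ as in the hypothesis such that the balls $B(a_j,r_j/2)$ cover $X$. Call the corresponding finite sets $\cF_{j,k}$, $k\ge k_j$, where we may assume $k_j\ge j$.

We first replace the norm by a gauge made of finitely many polynomials. For a polynomial $p$ write
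$$p(b+z)=p(b)+\sum_{l\ge1}p_{b,l}(z),$$
with $p_{b,l}$ homogeneous of degree $l$. Let $Z_{k,l}$ be the real span of all $p_{b,l}$ with $b\in E_k$ and $p\in\bigcup_{j:\,k_j\le k}\cF_{j,k}$, normed by the supremum on $\tB(0,1)$. Since $p_{b,l}$ depends polynomially on $b$, this space is finite-dimensional, and it is zero for large $l$. Let $\mathcal N_k$ consist of $x_1^*,\dots,x_k^*$ and of a finite $\frac12$-net in the unit ball of each nonzero $Z_{k,l}$. Put
$$\nu_k(z)=\max_{P\in\mathcal N_k}[P](z)\le\|z\|.$$
The supremum $\lambda$ of $|P(z)|$ over the unit ball of $Z_{k,l}$ satisfies $\lambda\le\nu_k(z)^l+\lambda/2$. Thus $|P(z)|\le2\|P\|\nu_k(z)^l$ for $P\in Z_{k,l}$. It follows that
\begin{equation}\label{far}
\nu_k(x-b)\ge r_j/8\quad\text{if }k\ge k_j,\ x\in S_k,\ b\in E_k\cap B(a_j,r_j/2).
\end{equation}
Indeed, take $p\in\cF_{j,k}$ with $|p(x)|\ge1$. Cauchy's estimates on $\tB(b,r_j/2)$ give $\|p_{b,l}\|\le\frac12(2/r_j)^l$. Therefore
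$$1\le\frac12+\sum_{l\ge1}\Bigl(\frac{2\nu_k(x-b)}{r_j}\Bigr)^l,$$
and this forces \eqref{far}.

Next we define $w_k$. For $x\in S_k$ and $1\le i\le k$, let $n(i,k,x)$ be the least $n\in\{1,\dots,k\}$ such that
\begin{equation}\label{stop}
\max\{\nu_k(Q_nx),\ \nu_k(T_nx/n)\}<2^{-i},
\end{equation}
and let it be $k+1$ if there is none. If $n(i,k,x)=1$, put $P_i=1$. Otherwise \eqref{stop} fails for $n=n(i,k,x)-1$. With this $n$ we can then choose $P_i$ of the form $P\circ Q_n$ or $P\circ(T_n/n)$, $P\in\mathcal N_k$, such that $[P_i](x)\ge2^{-i}$. Let $G_{k,x}$ be the mean \eqref{mean} of $P_1,\dots,P_k$, so that $G_{k,x}(x)\ge1$.

For fixed $k$, only finitely many tuples $(P_1,\dots,P_k)$ occur as $x$ runs over $S_k$. Let $w_k=2\sum G^{(N)}$, with one term for each of them. Then $w_k\ge0$ on $X$ and $w_k\ge2$ on $S_k$. We take $N=N(k)$ so large that $|w_k|\le\frac12$ at every point where all the $G_{k,x}$ are at most $\frac12$.

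Now fix a compact $K\subset\tX$. Let $M\ge1$ bound $\|Q_nz\|$ and $\|T_nz\|$ for all $n$ and all $z\in K$. Choose integers $m_i\ge1$ such that
$$\max\{\|Q_nz\|,\ \|T_nz\|/n\}\le(8M)^{-2^i}\qquad(z\in K,\ n\ge m_i).$$
By \eqref{small}, $G_{k,x}\le\frac12$ on $K$ as soon as $n(i,k,x)>m_i$ for some $i\le k$. It remains to show that, for large $k$, every $x\in S_k$ has such an $i$.

If not, for infinitely many $k$ there is $x_k\in S_k$ with $n(i,k,x_k)\le m_i$ for all $i\le k$. Passing to a diagonal subsequence, for each $i$ the number $n(i,k,x_k)$ is eventually a constant $n_i$. So \eqref{stop} holds for $n=n_i$, $x=x_k$ and large $k$. On the finite-dimensional space $T_{n_i}X$ we have $\nu_k\ge\frac12\|\cdot\|$ for large $k$, because $\mathcal N_k$ contains $x_1^*,\dots,x_k^*$. Hence $(T_{n_i}x_k)_k$ is bounded. After another diagonal extraction, $T_{n_i}x_k\to b_i$ for every $i$. For fixed $i,h,l$ and large $k$,
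$$|x_l^*(T_{n_i}x_k-T_{n_h}x_k)|\le\nu_k(Q_{n_i}x_k)+\nu_k(Q_{n_h}x_k)<2^{-i}+2^{-h}.$$
Thus $\|b_i-b_h\|\le2^{-i}+2^{-h}$, and $(b_i)$ converges to a point of some $B(a_j,r_j/2)$. Fix $i$ with $b_i\in B(a_j,r_j/2)$ and $2^{-i}<r_j/8$. For large $k$, \eqref{far} applies to $b=T_{n_i}x_k$ and gives $\nu_k(Q_{n_i}x_k)>2^{-i}$. This contradicts \eqref{stop}.
\end{proof}

Our last tool is the classical summation of a Taylor series in its Mittag-Leffler star. We include the argument because the order of the quantifiers will matter.

\begin{lem}\label{star}
Let $f:X\to Y$ be analytic. There are $r(a)>0$ and $k(a)\in\N$, $a\in X$, with the following property. For every sequence $\eta_k>0$ there are polynomials $p_k:X\to Y$ such that
$$\|f-p_k\|\le\eta_k\ \text{ on }\tB(a,r(a))\qquad(a\in X,\ k\ge k(a)).$$
\end{lem}

\begin{proof}
Let $\sum P_l$ be the Taylor series of $f$ at $0$, and put
$$L_k=\{\zeta\in\C:|\zeta|\le k,\ \operatorname{dist}(\zeta,[1,\infty))\ge1/k\}.$$
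Runge's theorem gives a polynomial $R_k(\zeta)=\sum_lc_{k,l}\zeta^l$ within $\eta_k/k$ of $1/(1-\zeta)$ on $L_k$. By symmetry we can take $c_{k,l}\in\R$. Set $p_k=\sum_lc_{k,l}P_l$.

The extension of $f$ is holomorphic and bounded near the segment $[0,a]$. So there are $r(a)>0$ and a closed rectangle $D\subset\C$, with $[0,1]$ in its interior, such that $f(\lambda z)$ is defined and bounded for $\lambda\in D$ and $z\in\tB(a,r(a))$. For these $z$, Cauchy's formula gives
$$f(z)-p_k(z)=\frac1{2\pi i}\int_{\partial D}f(\lambda z)\Bigl(\frac1{1-1/\lambda}-R_k(1/\lambda)\Bigr)\frac{d\lambda}\lambda.$$
The compact set $\{1/\lambda:\lambda\in\partial D\}$ misses $[1,\infty)$, so it lies in $L_k$ for large $k$. The right side then has norm at most $C(a)\eta_k/k$. Neither $D$, $r(a)$ nor $C(a)$ depends on $(\eta_k)$, and the lemma follows.
\end{proof}

With these tools we can prove the approximation theorems.

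\begin{thm}\label{analytic}
Let $X$ be separable with the bounded approximation property. For every analytic $f:X\to\R$ and every $\ve>0$ there is an entire $g:X\to\R$ with $|f-g|\le\ve$ on $X$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{star} with $\eta_k=4^{-k}$, and put $g_k=p_k-p_{k-1}$, where $p_0=0$. Then $f=\sum g_k$, and $2^kg_k\to0$ uniformly on each $\tB(a,r(a))$. By Lemma~\ref{local}, with $\cF=\{2^kg_k/\ve\}$, the sets
$$S_k=\{x\in X:|g_k(x)|\ge\ve2^{-k}\}$$
escape. Now use Lemma~\ref{sum} with $\ve_k=\ve2^{-k}$ and $\mu_k=1+g_k^2$.
\end{proof}

\begin{thm}\label{carleman}
Let $X$ be separable with the bounded approximation property. Then $X$ has the Carleman property if and only if it admits a separating analytic function.
\end{thm}

\begin{proof}
If $g$ is entire and within $\frac14$ of the norm, then $2(g-g(0))$ is separating. This proves necessity.

For the converse, observe that on any space it is enough to consider constant errors. Indeed, this case provides an entire $u:X\to\R$ with $u>\log(1/\ve)$, and then an entire $g_0$ with $\|e^uf-g_0\|<1$. The mapping $g=e^{-u}g_0$ is as required.

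So fix a continuous $f:X\to Y$ and a number $\ve>0$, and let $s$ be separating and analytic. Write $s=\sum g_l$ as in the previous proof, and put $u_l=2^l(g_l-g_l(0))$. These polynomials vanish at $0$ and tend to zero uniformly on a complex ball around each real point. In particular, there is $\delta>0$ such that $|u_l|\le\frac14$ on $\tB(0,\delta)$ for all $l$. Since $s=\sum_{l\ge1}2^{-l}u_l$, for $x\in X$ we have
\begin{equation}\label{inside}
|u_l(x)|<1\text{ for all }l\quad\Longrightarrow\quad\|x\|<1.
\end{equation}

Choose $a_j\in X$ and $\rho_j>0$ such that $\|f-f(a_j)\|\le\ve$ on $B(a_j,\rho_j)$ and the balls $B(a_j,\delta\rho_j)$ cover $X$. Put $u_{j,l}(z)=u_l((z-a_j)/\rho_j)$. Let $\beta:\R\to[0,1]$ be continuous, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. We truncate the usual partition of unity, setting $F_0=0$ and
$$b_{j,k}=\prod_{l\le k}\beta\circ u_{j,l},\qquad F_k=\sum_{j\le k}f(a_j)\,b_{j,k}\prod_{i<j}(1-b_{i,k}).$$
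Then $h_k=F_k-F_{k-1}$ belongs to $\cE(X,Y)$.

Given $a\in X$, pick $J$ with $a\in B(a_J,\delta\rho_J)$. There is $r>0$ such that, for all large $k>J$, the polynomials
$$2u_{J,l}\quad(l\le k),\qquad 2u_{j,k}\quad(j\le J)$$
are bounded by $\frac12$ on $\tB(a,r)$. Suppose that all of them have modulus less than $1$ at some $x\in X$. Then $b_{J,k}(x)=b_{J,k-1}(x)=1$ and $b_{j,k}(x)=b_{j,k-1}(x)$ for $j\le J$, so $h_k(x)=0$. By Lemma~\ref{local}, the sets $\{h_k\ne0\}$ escape.

Moreover, $b_{J,k}(a)=1$ for all $k$. Hence $\sum_kh_k(a)=\lim_kF_k(a)$ is a convex combination of those $f(a_j)$, $j\le J$, for which $\lim_kb_{j,k}(a)>0$. For such $j$ we have $a\in B(a_j,\rho_j)$ by \eqref{inside}. Thus $\|f-\sum h_k\|\le\ve$ on $X$, and \eqref{closure} finishes the proof.
\end{proof}

The theorem applies to $c_0$ with $s(x)=\sum x_n^{2n}$, and to $\ell_p$ and $L_p[0,1]$, $p$ even, with $s(x)=\|x\|^p$. Continuous mappings into Banach spaces extend from closed subsets, by Dugundji's theorem. So all closed subspaces of these spaces have the Carleman property too, whether or not they have the approximation property. For Hilbert spaces we can also drop separability.

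\begin{thm}\label{hilbert}
Every real Hilbert space has the Carleman property.
\end{thm}

\begin{proof}
We may assume $X=\ell_2(\Gamma)$ with $\Gamma$ infinite. In this proof $\tX$ carries its equivalent Hilbert norm, and $q(z)=\sum_\gamma z_\gamma^2$.

We first show that every locally finite sequence $(S_k)$ escapes. Let
$$\sigma_n(z)=\sum z_{\gamma_1}^2\cdots z_{\gamma_n}^2,$$
where the sum is over ordered $n$-tuples of distinct indices. Then $[\sigma_n](z)\le\|z\|$. Given a compact $K\subset\tX$ and $\eta>0$, there is a finite $A\subset\Gamma$ with $\sum_{\gamma\notin A}|z_\gamma|^2\le\eta$ on $K$. A tuple has at most $|A|$ entries in $A$, so for $n>|A|$
$$|\sigma_n(z)|\le\sum_{j=0}^{|A|}\binom nj\|z\|^{2j}\eta^{n-j}\qquad(z\in K).$$
As $\eta$ is arbitrary, $[\sigma_n]\to0$ uniformly on $K$. Let $\cG$ consist of $1$, the polynomials $q/n^2$ and $\sigma_n$ for $n\in\N$, and the coordinates $z_\gamma$. With $M=\max\{1,\sup_K\|z\|\}$, all $P\in\cG$ satisfy $[P]\le M$ on $K$, and each set
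$$\cG_i(K)=\bigl\{P\in\cG:\ \sup\nolimits_K[P]>(8M)^{-2^i}\bigr\}$$
is finite.

For $x\in X$ choose distinct indices $\gamma_1(x),\gamma_2(x),\dots$ that cover the support of $x$, with $|x_{\gamma_j(x)}|$ nonincreasing. Put $t_n(x)=(\sum_{j\ge n}x_{\gamma_j(x)}^2)^{1/2}$. A sum of the $x_\gamma^2$ that omits at most $n-1$ indices is at least $t_n(x)^2$. Summing over one index at a time, we get $[\sigma_n](x)\ge t_n(x)$.

Fix a map $i\mapsto j(i)$ from the odd integers $i\ge3$ to $\N$ which takes every value infinitely often. For $x\in S_k$ define $P_1,\dots,P_k\in\cG$ as follows.
\begin{itemize}
\item $P_1=q/n^2$, for the largest $n\in\{1,\dots,k\}$ with $n\le\|x\|$.
\item For even $i$, $P_i=\sigma_n$, for the largest $n\in\{1,\dots,k\}$ with $t_n(x)\ge2^{-i}$.
\item For odd $i\ge3$, $P_i=z_\gamma$ with $\gamma=\gamma_{j(i)}(x)$, provided that $|x_\gamma|\ge2^{-i}$.
\end{itemize}
When a rule gives nothing, put $P_i=1$. In all cases $[P_i](x)\ge2^{-i}$, so the mean $G_{k,x}$ defined by \eqref{mean} is at least $1$ at $x$.

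Let $N_0=2^{k+1}(2k)!$. For a multiple $N$ of $N_0$ put $w_k=2\sum G^{(N)}$, with one term for each tuple that occurs. The first two rules allow finitely many choices. The coordinates given by the third appear with exponents $d\ge2$, and $\sum_\gamma|z_\gamma|^d\le\|z\|^d$. Therefore $\sum G^N$ is bounded on bounded subsets of $\tX$. Since the degrees of the terms are bounded, $w_k$ is a polynomial. It is nonnegative on $X$ and at least $2$ on $S_k$. Let $C_k$ bound $\sum G^{N_0}$ on $\tB(0,k)$, and take $N$ with $2C_k2^{N_0-N}\le\frac12$. Then $|w_k|\le\frac12$ at every point of $\tB(0,k)$ where all the $G_{k,x}$ are at most $\frac12$.

Suppose that $\sup_K|w_k|>\frac12$ for infinitely many $k$. By \eqref{small}, for infinitely many $k$ there is $x_k\in S_k$ whose tuple satisfies $P_i\in\cG_i(K)$ for all $i\le k$. The case $i=1$ shows that $(x_k)$ is bounded. Let $\eta>0$. An even $i$ with $2^{-i}<\eta$ yields $n$ such that $t_n(x_k)<\eta$ for large $k$. For each $j<n$ pick an odd $i_j\ge3$ with $j(i_j)=j$ and $2^{-i_j}<\eta/\sqrt n$. Let $A$ be the finite set of those $\gamma$ with $z_\gamma\in\bigcup_{j<n}\cG_{i_j}(K)$. For large $k$, each of the $n-1$ largest coordinates of $x_k$ either has its index in $A$ or has modulus less than $\eta/\sqrt n$. Hence
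$$\sum_{\gamma\notin A}(x_k)_\gamma^2\le2\eta^2.$$
So $(x_k)$ is totally bounded and has a convergent subsequence, contrary to local finiteness. Thus $(S_k)$ escapes.

Now let $f:X\to Y$ be continuous and let $\ve>0$ be a constant, which suffices as in Theorem~\ref{carleman}. By \eqref{closure}, we only need $h_k\in\cE(X,Y)$ with locally finite supports and $\|f-\sum h_k\|\le\ve$. As in Toru\'nczyk's construction of smooth partitions of unity \cite{Tor}, we describe the topology by the coordinates together with $q$. For a tuple $A=(\gamma_1,\dots,\gamma_n)$ of $n\ge0$ distinct indices put
$$\pi_A(z)=(z_{\gamma_1},\dots,z_{\gamma_n},q(z)).$$
Consider, for all $n\ge0$, the bounded open boxes with rational vertices whose closures lie in $(\R\setminus\{0\})^n\times\R$. Let $(O_k)$ list each of them infinitely often. The sets $\pi_A^{-1}(O_k)$ form a base of $X$. Indeed, given $a$ and $\eta>0$, take $A$ inside the support of $a$ with $\sum_{\gamma\notin A}a_\gamma^2<\eta^2$. If $\pi_A(x)$ is close enough to $\pi_A(a)$, then $\sum_{\gamma\notin A}x_\gamma^2<\eta^2$ and $\|x-a\|<3\eta$.

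Let $\beta_k\ge0$ be a continuous function, depending only on the box $O_k$, with $\{\beta_k>0\}=O_k$. Let $\mathcal A_k$ be the set of tuples $A$, of the length $n$ that matches $O_k$, for which some $y_{k,A}\in Y$ satisfies $\|y_{k,A}\|\le k$ and $\|f-y_{k,A}\|\le\ve$ on $\pi_A^{-1}(O_k)$. Define
$$u_k=\sum_{A\in\mathcal A_k}\beta_k\circ\pi_A,\qquad v_k=\sum_{A\in\mathcal A_k}(\beta_k\circ\pi_A)\,y_{k,A}.$$
Then $\|v_k-u_kf\|\le\ve u_k$. To see that $v_k\in\cE(X,Y)$, write
$$\beta_k(t_1,\dots,t_n,s)=t_1^2\cdots t_n^2\,e^{-s}\phi(t_1,\dots,t_n,s),$$
with $\phi$ continuous and compactly supported. Replace $\phi$ by a convolution of $\phi$ with a Gaussian that is uniformly within $\eta$ of it. The series $\sum_A|z_{\gamma_1}\cdots z_{\gamma_n}|^2$ converges uniformly on compact sets, with sum at most $\|z\|^{2n}$. So the modified mapping is entire, of bounded type and bounded on $X$. It differs from $v_k$ by at most $k\eta\|x\|^{2n}e^{-\|x\|^2}\le k\eta\,n!$. In the same way $u_k\in\cE(X,\R)$.

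Finally put
$$c_k=\frac k{\max\{1,ku_k\}},\qquad b_k=c_ku_k,\qquad h_k=c_kv_k\prod_{j<k}(1-b_j).$$
Then $h_k\in\cE(X,Y)$ and $b_k=\min\{1,ku_k\}$. Each $a\in X$ lies in a basic set $\pi_A^{-1}(O)$ on which $\|f-f(a)\|\le\ve$. For a large $k$ with $O_k=O$ we have $A\in\mathcal A_k$ and $k\beta_k(\pi_A(a))>1$. On a neighbourhood of $a$ we then have $b_k=1$, and $h_l=0$ for all $l>k$. So the supports are locally finite and $\sum_kb_k\prod_{j<k}(1-b_j)=1$. This gives $\|f-\sum h_k\|\le\ve$.
\end{proof}

We turn to derivatives, for which we write $|h|_m(x)=\max_{0\le j\le m}\|D^jh(x)\|$.

\begin{thm}\label{derivatives}
Let $X$ be separable, with the bounded approximation property and a separating polynomial. Let $f:X\to Y$ be analytic, $m\in\N$, and let $\ve:X\to(0,\infty)$ be continuous. Then there is an entire $g:X\to Y$ with $|f-g|_m<\ve$ on $X$.
\end{thm}

\begin{proof}
Adding suitable even powers of the homogeneous parts of a separating polynomial, and rescaling, we get a homogeneous polynomial $q$ of some degree $d$ with $q(x)\ge\|x\|^d$ on $X$. Let $r(a)$ be given by Lemma~\ref{star}. Choose $a_j\in X$ and $0<\rho_j\le r(a_j)/2$ such that $\ve$ is bounded away from zero on each $B(a_j,\rho_j)$ and the sets $\{q_j<\frac12\}$ cover $X$, where $q_j(x)=q((x-a_j)/\rho_j)$. The sets
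$$V_k=\bigcup_{j\le k}\{x\in X:q_j(x)<1-2^{-k}\}\subset\bigcup_{j\le k}B(a_j,\rho_j)$$
are open and bounded, and they increase to $X$. By Lemma~\ref{star} and Cauchy's estimates there are integers $\kappa_k\ge k$, independent of the sequence $(\eta_l)$, such that
\begin{equation}\label{kappa}
\ve\ge1/l\quad\text{and}\quad|f-p_l|_m\le l\eta_l\quad\text{on }V_k,\qquad l\ge\kappa_k.
\end{equation}
We will choose $(\eta_l)$ later.

We first build a large entire function $W$ whose derivatives are bounded on its sublevel sets. Let $S_k=X\setminus V_{k+1}$. Each $a\in X$ has a ball $B(a,\rho)$ that misses $S_k$ for large $k$. Lemma~\ref{local}, applied with the single polynomial $q((z-a)/\rho)$, shows that $(S_k)$ escapes. Let $w_k$ be the corresponding polynomials.

For a suitable compactly supported continuous $\beta$, the function $\prod_{j\le k}(1-\beta\circ q_j)\in\cE(X,\R)$ equals $0$ on $V_k$ and $1$ on $S_k$. Approximate twice this function within $\frac12$ and take the square. We get an entire $\phi_k:X\to[0,\infty)$ of bounded type with $\phi_k\le\frac12$ on $V_k$ and $\phi_k\ge1$ on $S_k$. Fix $L=L(k)\in\N$ with $|\phi_k|\le2^{L-1}$ on $\tB(0,k)$, and put
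$$W_k=2\kappa_{k+2}\,\phi_k^N\bigl(1-\exp(-w_k^{LN})\bigr).$$
Then $W_k\ge0$ on $X$ and $W_k\ge\kappa_{k+2}$ on $S_k$. As $N\to\infty$, we have $|W_k|=O(2^{-N})$ on $\tB(0,k)\cap\{|w_k|\le\frac12\}$. The derivatives of order at most $m$ of $s\mapsto e^{-s^n}$ are $O(n^m)$, uniformly on $[0,\infty)$. Hence $|W_k|_m=O(N^{2m}2^{-N})$ on $V_k$. Choose $N=N(k)$ so that both quantities are at most $2^{-k}$ on the respective sets.

It follows that $W=\kappa_2+\sum_{k\ge1}W_k$ is entire and that $|W|_m$ is bounded on each $V_n$. If $k\ge2$ is least with $x\in V_k$, then $W(x)\ge\kappa_k$. Thus, by \eqref{kappa}, for every integer $l\ge W(x)$,
\begin{equation}\label{level}
x\in V_l,\qquad\ve(x)\ge1/l,\qquad|f-p_l|_m(x)\le l\eta_l.
\end{equation}

Next we need the following one-variable form of Whitney's approximation lemma \cite{Whi}. Let $R>0$, let $\theta\in C^\infty(\R)$ vanish on $(-\infty,2R+1]$, and let $\delta:[0,\infty)\to(0,\infty)$ be continuous. Then some entire $\chi:\R\to\R$ satisfies
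\begin{equation}\label{one}
|\chi-\theta|_m\le\delta\ \text{ on }[0,\infty),\qquad|\chi(\zeta)|\le\delta(0)\ \text{ for }|\zeta|\le R.
\end{equation}
We recall the argument. Put $I_n=[2R+n,2R+n+1]$. Let $\psi_n$, $n\ge1$, be translates of one smooth function, equal to $1$ near $I_n$ and supported in the interior of $I_{n-1}\cup I_n\cup I_{n+1}$. Starting from $\omega_0=\theta$, let $\chi_n$ be the convolution of $\psi_n\omega_{n-1}$ with a Gaussian, and set $\omega_n=\omega_{n-1}-\chi_n$. Given $\alpha_n>0$, a narrow enough Gaussian gives
$$|\omega_n-(1-\psi_n)\omega_{n-1}|_m\le\alpha_n\ \text{ on }\R,\qquad|\chi_n(\zeta)|\le\alpha_n\ \text{ for }|\zeta|\le R+\tfrac{n-1}2.$$
The second bound holds because $\operatorname{Re}(s-\zeta)^2\ge s^2/4$ when $s\ge2|\zeta|$. For summable $\alpha_n$ the function $\chi=\sum\chi_n$ is entire. Moreover, $|\chi-\theta|_m$ is at most $C\sum_{i\ge n}\alpha_i$ on $I_n$, $n\ge1$, and at most $\sum_i\alpha_i$ on $[0,2R+1]$, where $C$ depends only on $m$ and $\psi_1$. Small $\alpha_n$ give \eqref{one}.

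For $l\ge6$ let $\theta_l$ be smooth, equal to $0$ on $(-\infty,l-3]$ and to $1$ on $[l-2,\infty)$. Write $d_l=p_l-p_{l-1}$. The mapping $(1-\theta_l\circ W)d_l$ vanishes near $x$ unless $W(x)\le l-2$. In the latter case \eqref{level} applies to $l$ and $l-1$, and
$$|(1-\theta_l\circ W)d_l|_m(x)\le A_l(\eta_l+\eta_{l-1}),$$
where $A_l$ depends neither on $x$ nor on $(\eta_l)$. We now choose $\eta_l\to0$ so that the right side is at most $2^{-l}/l$. This fixes the polynomials $p_l$, and by \eqref{level}
$$|(1-\theta_l\circ W)d_l|_m\le2^{-l}\ve\quad\text{on }X.$$
On each sublevel set of $W$ the functions $1/\ve$, $|W|_m$ and $|d_l|_m$ are bounded. Therefore \eqref{one}, with $R=(l-4)/2$ and a small enough $\delta$, gives an entire function $H_l$ of one variable such that
$$|(\theta_l\circ W-H_l\circ W)d_l|_m\le2^{-l}\ve\quad\text{on }X,$$
and such that $\|H_l(\zeta)d_l(z)\|\le2^{-l}$ for $|\zeta|\le(l-4)/2$ and $z\in\tB(0,l)$. As $W$ is bounded on compact subsets of $\tX$, the mapping
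$$g=p_5+\sum_{l\ge6}(H_l\circ W)\,d_l$$
is entire. On $X$ we have $f-g=\sum_{l\ge6}(1-H_l\circ W)d_l$. This series converges uniformly on the compact subsets of each $\tB(a,r(a))$, so it can be differentiated term by term. We conclude that $|f-g|_m\le\sum_{l\ge6}2^{1-l}\ve<\ve$.
\end{proof}

On the spaces it covers, Theorem~\ref{derivatives} upgrades analytic approximation with derivatives to entire approximation. For example, \cite{AFK} proves that for a Lipschitz $f:\ell_2\to\R$ and $\ve>0$ there is an analytic $g$ with $|f-g|\le\ve$ and $\operatorname{Lip}(g)\le\operatorname{Lip}(f)+\ve$. The case $m=1$ shows that $g$ can be taken entire.

Separability cannot be removed from Theorem~\ref{analytic}. On $\ell_\infty$, which has the metric approximation property, consider
$$f(x)=\sum_{n\ge1}n\,e^{-nP_n(x)},\qquad P_n(x)=(x_n-1)^2+\sum_{j\ge1}2^{-j}x_j^2.$$
For each real $a$ we have $\inf_nP_n(a)>0$, and the $P_n$ are equicontinuous at $a$. So the series converges uniformly on a complex ball around $a$, and $f$ is analytic. On the unit vectors, $f(e_n)\ge n\exp(-n2^{-n})\to\infty$. But S. Dineen \cite{Din} proved that every entire function on complex $\ell_\infty$ is bounded on $\{e_n:n\in\N\}$. Hence $f-g$ is unbounded for every entire $g$. We do not know whether the bounded approximation property can be removed from Theorems~\ref{analytic}, \ref{carleman} and~\ref{derivatives}. It is used only in Lemma~\ref{local}.

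\begin{thebibliography}{99}

\bibitem{AFK} D. Azagra, R. Fry and L. Keener. Real analytic approximation of Lipschitz functions on Hilbert space and other Banach spaces. \emph{J. Funct. Anal.}, 262:124--166, 2012.

\bibitem{BS} J. Bochnak and J. Siciak. Analytic functions in topological vector spaces. \emph{Studia Math.}, 39:77--112, 1971.

\bibitem{Car} T. Carleman. Sur un th\'eor\`eme de Weierstrass. \emph{Ark. Mat. Astr. Fys.}, 20B(4):1--5, 1927.

\bibitem{CH} M. Cepedello Boiso and P. H\'ajek. Analytic approximations of uniformly continuous functions in real Banach spaces. \emph{J. Math. Anal. Appl.}, 256:80--98, 2001.

\bibitem{Din} S. Dineen. Bounding subsets of a Banach space. \emph{Math. Ann.}, 192:61--70, 1971.

\bibitem{FFW} J. E. Forn{\ae}ss, F. Forstneri\v{c} and E. F. Wold. Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan. In \emph{Advancements in Complex Analysis}, pages 133--192. Springer, 2020.

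\bibitem{FG} E. M. Frih and P. M. Gauthier. Approximation of a function and its derivatives by entire functions of several variables. \emph{Canad. Math. Bull.}, 31:495--499, 1988.

\bibitem{Fry} R. Fry. Analytic approximation on $c_0$. \emph{J. Funct. Anal.}, 158:509--520, 1998.

\bibitem{HJ} P. H\'ajek and M. Johanis. \emph{Smooth Analysis in Banach Spaces}. De Gruyter, 2014.

\bibitem{Hoi} L. Hoischen. Eine Versch\"arfung eines Approximationssatzes von Carleman. \emph{J. Approx. Theory}, 9:272--277, 1973.

\bibitem{Joh} M. Johanis. A remark on the approximation theorems of Whitney and Carleman--Scheinberg. \emph{Comment. Math. Univ. Carolin.}, 56:1--6, 2015.

\bibitem{Kur} J. Kurzweil. On approximation in real Banach spaces. \emph{Studia Math.}, 14:214--231, 1954.

\bibitem{Lem1} L. Lempert. Approximation of holomorphic functions of infinitely many variables, II. \emph{Ann. Inst. Fourier}, 50:423--442, 2000.

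\bibitem{Lem2} L. Lempert. Plurisubharmonic domination. \emph{J. Amer. Math. Soc.}, 17:361--372, 2004.

\bibitem{Muj} J. Mujica. \emph{Complex Analysis in Banach Spaces}. North-Holland, 1986.

\bibitem{MST} G. A. Mu\~noz, Y. Sarantopoulos and A. Tonge. Complexifications of real Banach spaces, polynomials and multilinear maps. \emph{Studia Math.}, 134:1--33, 1999.

\bibitem{NS} A. S. Nemirovskii and S. M. Semenov. On polynomial approximation of functions on Hilbert space. \emph{Math. USSR-Sb.}, 21:255--277, 1973.

\bibitem{Pat} I. Patyi. On holomorphic domination, I. arXiv:0910.0476, 2009.

\bibitem{Sch} S. Scheinberg. Uniform approximation by entire functions. \emph{J. Analyse Math.}, 29:16--18, 1976.

\bibitem{Tor} H. Toru\'nczyk. Smooth partitions of unity on some non-separable Banach spaces. \emph{Studia Math.}, 46:43--51, 1973.

\bibitem{Wang} Z. Wang. Whitney-type real-analytic approximation on Banach spaces I: the $C^0$ and $C^1$ cases. arXiv:2611.12181, 2026.

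\bibitem{Whi} H. Whitney. Analytic extensions of differentiable functions defined in closed sets. \emph{Trans. Amer. Math. Soc.}, 36:63--89, 1934.

\end{thebibliography}

\end{document}
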